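\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj}{Strong centre conjecture}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[The centre conjecture for right-angled convex sets]{On the strong centre conjecture for right-angled convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

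\begin{abstract}
The strong form of Tits' centre conjecture predicts that a closed convex subset of a spherical building is completely reducible or has a point fixed by all of its symmetries. We prove this, in every dimension and for buildings of every type, for convex sets whose interior branches only at right angles. The set need not be a subcomplex, polyhedral or compact, and the centre is fixed by all intrinsic isometries. The proof attaches to a convex set its cone of stable weighted configurations, and analyses the points at which stability first fails. The conjecture for arbitrary convex sets is not settled here.
\end{abstract}

\maketitle

\tableofcontents

An object that is not semisimple usually fails to be so in a preferred direction. A module has its socle, a unipotent subgroup of a reductive group has its Borel--Tits parabolic, and an orbit that is not closed has Kempf's optimal destabilizing flag \cite{Ke}. In each case the possible degenerations of the object form a convex subset of a spherical building, and one singles out a point of this set. Tits suggested that convexity alone should account for this; see \cite[Chap.~2, \S3]{MFK}.

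\begin{ex} \label{ex:filtrations}
The real filtrations of a finite dimensional vector space $V$, with weights summing to zero, form the cone over the spherical building of $\mathrm{SL}(V)$. Any two filtrations are split by a common basis, so they can be added. If $V$ is a module over some algebra, the filtrations by submodules form a convex cone. Every filtration in this cone has an opposite in the cone exactly when $V$ is semisimple. Otherwise the socle gives a canonical point.
\end{ex}

A subset $\Sigma$ of a spherical building $\Delta$ is \emph{convex} if it contains the geodesic between any two of its points at distance less than $\pi$. It is \emph{completely reducible} if each of its points has an opposite in $\Sigma$. The following is discussed in \cite{BMR1} and \cite[Conj.~7.4]{BMR2}.

\begin{conj}
If a closed convex subset $\Sigma \subset \Delta$ is not completely reducible, then some point of $\Sigma$ is fixed by every automorphism of $\Delta$ that preserves $\Sigma$.
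\end{conj}

For subcomplexes of thick buildings this is a theorem of M\"uhlherr and Tits \cite{MT}, Leeb and Ramos-Cuevas \cite{LR}, and Ramos-Cuevas \cite{RC}. Bate, Martin and R\"ohrle \cite{BMR1} treat convex sets coming from invariant theory, by extending Kempf's argument. The work closest to ours is that of Balser and Lytchak \cite{BL}. They find a fixed point when $\dim \Sigma \leq 2$, and also when $\Sigma$ lies in a ball of radius $\pi/2$ about one of its points. Kleiner and Leeb \cite{KL2} asked whether convex sets other than subbuildings always have radius at most $\pi/2$.

We place no bound on the dimension or the radius. Our hypothesis is local.

\begin{defn} \label{defn:right_angled_intro}
A closed convex set $\Sigma$ is \emph{right-angled} if, whenever the link of $\Sigma$ at a point contains a round sphere of dimension $\dim \Sigma - 1$, that link is a spherical join of discrete sets.
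\end{defn}

A link containing such a sphere is always a spherical building \cite{BL}. The condition says that it has no thick irreducible factor of rank two or more.

\begin{thmx}[Theorem~\ref{thm:centre}] \label{T:main}
Let $\Sigma$ be a right-angled closed convex subset of a spherical building of finite rank. If $\Sigma$ is not completely reducible, then some point of $\Sigma$ is fixed by every isometry of $\Sigma$.
\end{thmx}

\begin{ex}
In Example~\ref{ex:filtrations}, a closed convex cone of filtrations of full dimension is right-angled if none of its nonzero members has a weight of multiplicity three or more. Indeed, the link of the building at such a filtration is a join of discrete sets, and so is any convex subset of that link containing an apartment. The loci along which a right-angled set branches need not be orthogonal unless they meet in its interior. For instance, every one-dimensional convex set is right-angled, wherever its branch points are.
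\end{ex}

Theorem~\ref{T:main} falls short of the full conjecture. We do not know how to treat convex sets that have a thick irreducible factor of rank at least two in such a link.

\subsection{Stability and sinks}

Let $C$ be the cone over $\Sigma$. A finite configuration $y_1,\ldots,y_m \in C$ defines a concave function $f = \sum_i \ip{y_i}{-}$. We call $f$ \emph{stable} if it is uniformly negative on $\Sigma$. This is a relative form of the stability of weighted configurations studied by Kapovich, Leeb and Millson \cite{KLM}. A point $v \in \Sigma$ is a \emph{sink} of $f$ if $f(v) < 0$ and the configuration induced in the link of $v$ is stable.

When $f$ is positive somewhere, convexity provides a unique optimal direction, as in \cite{Ke}. Sinks take the place of these optimal directions once $f$ has become stable. In general they depend on $f$. Our main observation is that for right-angled sets they do not.

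\begin{thmx}[Propositions~\ref{prop:stable_exists}, \ref{prop:rigidity} and \ref{prop:sinks}] \label{T:structure}
Let $\Sigma$ be as in Theorem~\ref{T:main}. Assume that $\Sigma$ is not a spherical suspension and does not lie in a closed ball of radius $\pi/2$ about any of its points. Then:
\begin{enumerate}
\item stable functions exist, and they all have the same set $V$ of sinks;
\item distinct points of $V$ are at distance $\pi/2$ or $\pi$; and
\item the number of points of $V$ with no opposite in $V$ is at least $1$ and at most $\dim \Sigma + 1$.
\end{enumerate}
\end{thmx}

The centre is the barycentre of the points in (3).

\subsection{Summary of contents}

Section~\ref{sect:cones} collects facts on tangent cones of convex sets. Section~\ref{sect:walls} introduces the walls of a right-angled set and proves an inequality for two walls that do not cross. Section~\ref{sect:stability} concerns stable functions, and applies to arbitrary convex sets. Section~\ref{sect:centre} combines the two by induction on the dimension.

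\subsection{Applications}

The proof also answers the question of Kleiner and Leeb for many right-angled sets. Suppose that $\Delta$ has type $A_n$ with $n \geq 2$, $D_{2k+1}$ or $E_6$. If a right-angled $\Sigma$ of full dimension is neither completely reducible nor a suspension, then it has radius at most $\pi/2$ (Corollary~\ref{cor:radius}).

\subsection{Context}

Buildings have finite rank and carry their CAT(1) metric. They need not be thick, Moufang or locally finite. We use the basic theory from \cite{BH,KL1}, together with two further results.
\begin{itemize}
\item A complete finite dimensional CAT(1) space of radius at most $\pi/2$ has a point fixed by all of its isometries \cite[Prop.~1.4]{BL}.
\item In a complete CAT(0) space, a downward directed family of nonempty bounded closed convex sets has nonempty intersection \cite[Thm.~14]{Mo}.
\end{itemize}


\section{Convex cones in a building} \label{sect:cones}

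In this section we replace convex sets by their cones and record how tangent cones vary from point to point. The material is elementary, but we include proofs because our cones need not be polyhedral.

\subsection{Sums and logarithms}

Let $X$ be the Euclidean cone over a spherical building, a complete CAT(0) space with apex $0$. Its \emph{apartments} are Euclidean vector spaces, each a finite union of closed polyhedral cones called \emph{faces}. Any two faces lie in a common apartment. We define $x+y$ and $\ip{x}{y}$ by computing in an apartment containing $x$ and $y$. The sum is not associative in general. A \emph{convex cone} is a subset that contains $0$ and is closed under sums and positive multiples.

The \emph{carrier} of $z \in X$ is the smallest face containing $z$. The union $\St(z)$ of all faces containing $z$ is a convex neighbourhood of $z$. We will use the following standard facts.

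\begin{enumerate}[label=(X\arabic*)]
\item \label{X1} We have $\ip{p}{x+y} \geq \ip{p}{x} + \ip{p}{y}$, so $\ip{p}{-}$ is concave. It is linear on each face. When the chambers are identified with a model chamber, only finitely many linear forms arise for a given $p$.
\item \label{X2} The tangent cone $T_zX$ is again the cone over a spherical building. The span of the carrier of $z$ is a Euclidean direct factor of it. For $y \in X$, let $y_z \in T_zX$ be the initial velocity of $t \mapsto z+ty$. The \emph{logarithm} $y \mapsto y_z$ preserves norms and is $1$-Lipschitz. It is isometric on $\St(z)$ and on each apartment through $z$. In particular $\ip{p}{y} \leq \ip{p_z}{y_z}$, with equality if $p \in \St(z)$.
\item \label{X3} If $u,u'$ are opposite unit vectors, then $\{q : \ip{q}{u} + \ip{q}{u'} = 0\}$ is the union of the apartments containing both. This \emph{parallel set} is a closed convex cone containing $\St(u)$, and the logarithm at $u$ maps it isometrically onto $T_uX$.
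\item \label{X4} If $C$ is a closed convex cone, the nearest point projection satisfies $|\pr_C(p)| \leq |p|$ and $\ip{\pr_C(p)}{y} \geq \ip{p}{y}$ for all $y \in C$.
\end{enumerate}
For \ref{X4}, note that $\pr_C$ is $1$-Lipschitz and fixes $ty$, and let $t \to \infty$.

\subsection{Dimension and tangent cones}

Let $C$ be a convex cone, not necessarily closed. Its \emph{dimension} $d$ is the largest dimension of its intersection with a face. We call $x \in C$ \emph{regular} if the intersection of $C$ with the carrier of $x$ contains a ball about $x$ in a $d$-dimensional vector space, which we denote by $E_x$.

\begin{lem} \label{lem:regular}
\begin{enumerate}
\item Regular points are dense in $C$.
\item If $x$ is regular, then $y_x \in E_x$ for all $y \in C$, and $C$ coincides near $x$ with a ball in $E_x$. The gradient of $\ip{y}{-}$ on this ball is $y_x$.
\item The closure $\overline{C}$ has dimension $d$.
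\item If a convex set $B \subset \overline{C}$ is isometric to an open ball in $\bR^d$, then $B$ contains a regular point of $\overline{C}$, and $B \subset C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose a face $\sigma$ with $\dim (C \cap \sigma) = d$, and an apartment $A$ containing $\sigma$ and a given $y \in C$. The general points of the $d$-dimensional convex cone $C \cap A$ are regular, and they accumulate at $y$.

(2) In an apartment containing $x$ and $y$, the point $y$ lies in $E_x$, since otherwise $C$ would have dimension greater than $d$. The rest follows from \ref{X2}.

(3) By continuity the logarithm at a regular point $x$ maps $\overline{C}$ into $E_x$, and it is linear and injective on each face.

(4) The points $b \in B$ at which the dimension of the carrier is locally maximal are dense in $B$. Near such a point $B$ lies in the carrier of $b$. So $b$ is regular for $\overline{C}$, and $\overline{C} = B$ near $b$. Thus $C \cap B$ is dense in $B$. Being convex, it equals $B$.
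\end{proof}

For $z \in C$, put $T^\circ_zC = \{y_z + tz : y \in C,\ t \in \bR\}$. The \emph{tangent cone} $T_zC$ is its closure in $T_zX$. If $q_1,\ldots,q_m \in T^\circ_zC$, then for small $t>0$ each $z+tq_i$ is the logarithm of a point of $C \cap \St(z)$. It follows that $T_zC$ is a convex cone of dimension at most $d$. The dimension is exactly $d$, as the logarithm is injective on faces.

A \emph{$d$-flat} is a convex cone isometric to $\bR^d$.

\begin{lem} \label{lem:tangent}
Let $C$ be a closed convex cone of dimension $d$, and let $z \in C$.
\begin{enumerate}
\item If $E \subset T_zC$ is a $d$-flat, then $C$ contains a Euclidean $d$-ball centred at $z$ with tangent space $E$.
\item Let $y \in C$ and $u = y_z$. For small $t>0$ there is an identification $T_{z+ty}C = T_u(T_zC)$, under which $p_{z+ty} = (p_z)_u$ for all $p \in C$.
\item If $z \neq 0$ has an opposite in $C$, then $T_zC$ is isometric to a convex subcone of $C$.
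\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma~\ref{lem:regular}(4) we have $E \subset T^\circ_zC$. Apply the remark above to the vertices of a simplex in $E$ with $0$ in its interior.

(2) Put $z' = z+ty$. The logarithm at $z$ is an isometry near $z'$, so $T_{z'}X = T_{z+tu}(T_zX) = T_u(T_zX)$. An apartment containing $z'$ and $p$ also contains $z$, which gives the formula for $p_{z'}$. Now $T_{z'}C$ is generated by the $(p_z)_u$ and $-(z+tu)$, while $T_u(T_zC)$ is generated by the $(p_z)_u$, $-z$ and $-u$. These cones agree, because $z$ and $u$ are among the $(p_z)_u$ and lie in a Euclidean factor.

(3) Let $Q$ be the intersection of $C$ with the parallel set of $z$ and its opposite. It is closed, contains $C \cap \St(z)$, and is invariant under translation along the line through these two points. By \ref{X3}, the logarithm at $z$ maps $Q$ isometrically onto $T_zC$.
\end{proof}

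\subsection{Links and Euclidean factors} \label{S:links}

From now on $C$ is closed. For a unit vector $v \in C$ we write
\[
T_vC = \bR v \times C_v, \qquad y_v = (\ip{v}{y},\, y^v).
\]
Here $C_v$ is the cone over the link at $v$. It is a closed convex cone of dimension $d-1$ in the cone over a building, and $C^v = \{y^v : y \in C\}$ is a dense convex subcone. A nonzero $y$ has $y^v = 0$ exactly when it is a positive multiple of $v$ or of an opposite of $v$.

Let $L(C)$ be the set of $p \in C$ for which some $p' \in C$ satisfies $\ip{p}{y} + \ip{p'}{y} = 0$ for all $y \in C$. Taking $y = p$ and $y = p'$ shows that $p'$ is opposite to $p$ and has the same norm. So a unit vector $p \in L(C)$ gives a splitting $C = \bR p \times C_p$, by \ref{X3}. Iterating, we obtain a canonical decomposition
\begin{equation} \label{eqn:splitting}
C = L(C) \times C',
\end{equation}
in which $L(C)$ is a Euclidean space, $C'$ is an iterated link cone, and $L(C') = 0$.

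The following is known \cite{BL}; we give a short proof.

\begin{lem} \label{lem:flat_cr}
If $C$ contains a $d$-flat $E$, then every unit vector $y \in C$ has an opposite in $E$.
\end{lem}

\begin{proof}
Let $e$ minimize $\ip{y}{-}$ on the unit sphere of $E$. Then $\ip{y^e}{-}$ is nonnegative on the $(d-1)$-flat $E^e \subset C_e$. Being concave, it vanishes there. By parts (2) and (4) of Lemma~\ref{lem:regular}, this forces $y^e = 0$. Since $e$ is a minimizer, $y \neq e$, so $y$ is opposite to $e$.
\end{proof}


\section{Walls} \label{sect:walls}

In this section we study the loci along which a right-angled cone branches. They behave like the hyperplanes of a CAT(0) cube complex \cite{Sa}: each is convex and cuts the cone into several sides. The feature special to cones is Proposition~\ref{prop:nested}, a linear inequality satisfied by any two walls that do not cross.

\subsection{Interior points}

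A \emph{spider} is a union of at least two rays, called \emph{legs}, glued at their origins. It is \emph{thick} if it has at least three legs, and is a line otherwise.

\begin{defn} \label{defn:right_angled}
A point $x \in C$ is \emph{interior} if $T_xC$ contains a $d$-flat. We write $N$ for the set of interior points. The cone $C$ is \emph{right-angled} if $T_xC$ is a product of spiders for every $x \in N$.
\end{defn}

If $\Sigma$ satisfies Definition~\ref{defn:right_angled_intro} and is not completely reducible, then its cone is right-angled, since $0 \notin N$ by Lemma~\ref{lem:flat_cr}. For the rest of this section $C$ is right-angled.

In a product $T_1 \times \cdots \times T_k \times \bR^m$ with all $T_j$ thick, the projections to the $T_j$ are intrinsic. Indeed, their zero sets are the maximal convex subsets of the set of points that have no Euclidean neighbourhood. Any line that splits off as a direct factor lies in $\bR^m$, because translation along it preserves each of these zero sets.

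\begin{lem} \label{lem:interior}
The set $N$ is dense in $C$. If $x \in N$ and $y \in C$, then $x+y \in N$.
\end{lem}

\begin{proof}
Regular points are interior, which gives density. For the second claim we may assume $x \neq y$, and we show that $N$ contains the half-open segment $[x,y)$.

A tangent cone of a product of $d$ spiders is again such a product. So by Lemma~\ref{lem:tangent}(2), if $z \in [x,y)$ is interior, then so are the points just after $z$. Suppose next that $z \in (x,y)$ and that the points just before $z$ are interior. Let $u \in T_zC$ be the direction of $x$. Then $T_u(T_zC)$ contains a $d$-flat, and $u$ is opposite to the direction of $y$. By Lemma~\ref{lem:tangent}(3), $T_zC$ contains a $d$-flat. The claim follows from these two statements.
\end{proof}

\subsection{Walls and their sides}

\begin{defn} \label{defn:wall}
A \emph{wall at} $x \in N$ is a map $\varpi : C \to T$ obtained by composing $y \mapsto y_x$ with the projection of $T_xC$ to a thick factor $T$. We identify walls that differ by an isometry of spiders. Each leg $s$ of $T$ defines a \emph{side function} on $C$,
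\[
\beta_s(y) = \begin{cases} \phantom{-}|\varpi(y)| & \text{if } \varpi(y) \in s, \\ -|\varpi(y)| & \text{otherwise.} \end{cases}
\]
Two distinct walls \emph{cross} if they vanish at a common point of $N$.
\end{defn}

A wall at $x$ is continuous and vanishes at $x$. On $N$ it takes nonzero values in every leg. We write $H_\varpi = N \cap \varpi^{-1}(0)$.

\begin{lem} \label{lem:transport}
A wall $\varpi$ is a wall at every point of $H_\varpi$. It is affine on every segment that meets $H_\varpi$. The set $H_\varpi$ is convex, and $\varpi^{-1}(0)$ is its closure.
\end{lem}

\begin{proof}
Let $\varpi$ be a wall at $x$. A segment through $x$ lies in an apartment, on which the logarithm at $x$ is linear. So $\varpi$ is affine on it. In particular, if $y \in H_\varpi$, then $[x,y] \subset H_\varpi$.

Let $z \in [x,y]$. By Lemma~\ref{lem:tangent}(2), for small $t>0$ the walls at $z+ty$ are exactly the walls at $z$ that vanish on $y$. The same holds with $x$ in place of $y$. Thus the property that $\varpi$ is a wall at $z$ is locally constant along $[x,y]$, and it holds at $y$. This proves the first claim, and the next two follow. Finally, if $\varpi(p) = 0$, then $p+tx \in H_\varpi$ for all $t>0$.
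\end{proof}

In particular, two walls that cross at $x$ come from two different factors of $T_xC$.

\begin{prop} \label{prop:nested}
Let $\varpi,\varpi'$ be distinct walls that do not cross. Then they have unique side functions $\beta,\beta'$ such that $\beta > 0$ on $H_{\varpi'}$ and $\beta' > 0$ on $H_\varpi$. For some $\kappa > 0$,
\[
\beta + \kappa \beta' \geq 0 \quad \text{on } C.
\]
\end{prop}

\begin{proof}
The first claim holds because $H_\varpi$ and $H_{\varpi'}$ are connected and disjoint.

We next show that $\beta$ and $\beta'$ are never both nonpositive on $N$. Let $p \in N$ have $\beta(p) \leq 0$, and choose $x \in H_\varpi$. As $\varpi$ is affine on $[x,p]$, we have $\beta \leq 0$ on this segment. So the segment misses $H_{\varpi'}$, and $\beta'$ stays positive along it.

Now let $p,q \in N$ satisfy $\beta(p) < 0$ and $\beta'(q) < 0$. Such points exist, and they have $\beta'(p) > 0$ and $\beta(q) > 0$. Both functions change sign on $[p,q]$, so both are affine on it by Lemma~\ref{lem:transport}. At the zero of $\beta$ the function $\beta'$ is positive, which means that
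\[
\frac{-\beta(p)}{\beta'(p)} < \frac{\beta(q)}{-\beta'(q)}.
\]
Let $\kappa$ be the supremum of the left side over $p$. The inequality then holds on $N$, and on $C$ by density.
\end{proof}

\begin{lem} \label{lem:link_walls}
For each unit vector $v \in C$, the cone $C_v$ is right-angled. If $\varpi$ is a wall of $C_v$, then $y \mapsto \varpi(y^v)$ is a wall of $C$.
\end{lem}

\begin{proof}
An interior point $u$ of $C_v$ is the centre of a Euclidean $(d-1)$-ball, by Lemma~\ref{lem:tangent}(1). By Lemma~\ref{lem:regular}(4), $u = y^v$ for some $y \in C$. For small $t>0$ and $x = v+ty$, Lemma~\ref{lem:tangent}(2) gives
\[
T_xC = \bR \times T_uC_v, \qquad p_x = (\ip{v}{p},\, (p^v)_u).
\]
So $x$ is interior, and $T_uC_v$ is a product of spiders with the same thick factors as $T_xC$.
\end{proof}


\section{Stable configurations} \label{sect:stability}

In this section $C$ is an arbitrary closed convex cone. We show that stable functions exist except in two situations that are already understood (Proposition~\ref{prop:stable_exists}). We then show that after a perturbation, stability fails along a single ray (Lemma~\ref{lem:generic}).

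\subsection{Semistable functions and their zeros}

For a subcone $D \subset C$, let $\cF(D)$ be the set of finite sums $f = \sum_i \ip{y_i}{-}$ with $y_i \in D$. We call the $y_i$ the \emph{terms} of $f$. For a unit vector $v \in C$ we put $f^v = \sum_i \ip{y_i^v}{-} \in \cF(C^v)$. By \ref{X2},
\begin{equation} \label{eqn:tangent_bound}
f(p) \leq f(v)\ip{v}{p} + f^v(p^v), \quad \text{with equality for } p \in \St(v).
\end{equation}

\begin{defn}
We call $f \in \cF(C)$ \emph{semistable} if $f \leq 0$ on $C$, and \emph{stable} if $f \leq -\epsilon|-|$ on $C$ for some $\epsilon>0$. A unit vector $v \in C$ is a \emph{sink of $f$} if $f(v)<0$ and $f^v$ is stable on $C_v$. It is a \emph{sink of $C$} if it is a sink of some $f \in \cF(C)$.
\end{defn}

Stability, and having a given sink, persist under small changes of the terms and under adding small terms. If $g$ is semistable, then $g \leq 0$ on all of $X$ by \ref{X4}. In this case we define closed convex cones
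\[
Z(g) = \{p \in X : g(p) = 0\} \quad \text{and} \quad F(g) = Z(g) \cap C.
\]

\begin{lem} \label{lem:error}
Let $g$ be semistable.
\begin{enumerate}
\item The projection $\pr_{Z(g)}$ maps $C$ into $C$.
\item For some $\epsilon>0$ we have $g \leq -\epsilon \dist(-,F(g))$ on $C$. In particular, $g$ is stable if and only if $F(g) = 0$.
\item If $v \in F(g)$ is a unit vector, then $g^v$ is semistable, and $F(g^v)$ is the closure of $F(g)^v$.
\end{enumerate}
\end{lem}

\begin{proof}
On each chamber $g$ is a nonpositive linear form, and only finitely many forms occur. Hence $g \leq -\epsilon \dist(-,Z(g))$ on $X$ for some $\epsilon>0$. So (2) follows from (1).

For (1), let $y \in C$ and $r = \dist(y,Z(g))$, and choose $M \geq r/\epsilon$. The function
\[
\Phi(p) = \dist(p,y)^2 - 2Mg(p) = |p|^2 + |y|^2 - 2\ip{y}{p} - 2Mg(p)
\]
is strictly convex. If $\delta = \dist(p,Z(g))$, then $\Phi(p) \geq r^2 - 2r\delta + 2M\epsilon\delta \geq r^2$. So $\pr_{Z(g)}(y)$ is the unique minimizer of $\Phi$. It lies in $C$, because $\Phi \circ \pr_C \leq \Phi$ by \ref{X4}.

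For (3), let $y \in C$ and let $t>0$ be small. Then
\[
t\,g^v(y^v) = g(v+ty) \leq -\epsilon \dist(v+ty,F(g)) \leq -\epsilon\, t \dist(y^v,F(g)^v).
\]
So $g^v$ is semistable, and its zeros lie in the closure of $F(g)^v$. The reverse inclusion follows from \eqref{eqn:tangent_bound}.
\end{proof}

\subsection{Existence of stable functions}

\begin{prop} \label{prop:stable_exists}
Suppose that $C \neq 0$, that $L(C) = 0$, and that no nonzero $c \in C$ has $\ip{c}{-} \geq 0$ on $C$. Then $\cF(C)$ contains a stable function.
\end{prop}

\begin{proof}
Fix a regular point $x$ and a basis $y_1,\ldots,y_d$ of $E_x$ consisting of points of $C$ near $x$. For $p \in C$ we have $\ip{p}{y_i} = \ip{p_x}{y_i}$ and $p_x \in E_x$. So there is $\kappa>0$ with
\begin{equation} \label{eqn:basis}
\sum_i |\ip{p}{y_i}| \geq \kappa |p| \quad \text{for all } p \in C.
\end{equation}
Below, $S$ denotes a finite subset of $C$ containing the $y_i$. The sets
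\[
\Big\{p \in C : |p| \leq 1,\ \sum_i \ip{p}{y_i} \geq \kappa,\ \ip{p}{y} \geq 0 \text{ for all } y \in S\Big\}
\]
are bounded, closed and convex, and by hypothesis they have no common point. So one of them is empty. In view of \eqref{eqn:basis}, all large enough $S$ therefore satisfy
\begin{equation} \label{eqn:no_positive}
p \in C \text{ and } \ip{p}{y} \geq 0 \text{ for all } y \in S \quad \Longrightarrow \quad p = 0.
\end{equation}

For such an $S$, put $\tau(p) = (\ip{p}{y})_{y \in S} \in \bR^S$ and
\[
P_S = \{t \in \bR^S : t \leq \tau(p) \text{ for some } p \in C\}.
\]
This is a convex cone by \ref{X1}. By \ref{X4} it is unchanged if we allow all $p \in X$. Hence it is polyhedral, by the finiteness in \ref{X1}.

\medskip
\noindent \textit{Proof that $P_S$ contains no line when $S$ is large:}
\medskip

Suppose that $t \leq \tau(p)$ and $-t \leq \tau(p')$ with $p,p' \in C$. Then $\tau(p+p') \geq 0$, so $p+p' = 0$ by \eqref{eqn:no_positive}. It follows that $\tau(p) = t$ and $\tau(p') = -t$.

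Let $L_S = \{p \in C : -\tau(p) \in P_S\}$. Applying the last paragraph to $t = \tau(p)+\tau(q)$, we see that $L_S$ is closed under sums and that $\tau$ is additive on it. Also $\tau(L_S)$ is the largest linear subspace of $P_S$. Since $p_x$ is a linear function of $\tau(p)$, the map $p \mapsto p_x$ is additive on $L_S$. It preserves norms, so it is an isometry from $L_S$ onto a linear subspace of $E_x$.

The sets $L_S$ decrease as $S$ grows, so they are eventually constant. For $p$ in the limit, the point $p'$ is the unique element of the limit with $p'_x = -p_x$. It does not depend on $S$, and so $p \in L(C) = 0$. This proves the claim.

\medskip

There is thus an $a \in \bR^S$ with $a \cdot t \leq -|t|$ on $P_S$. Its entries are positive, since $P_S$ contains the negative orthant. By \eqref{eqn:basis}, the function $\sum_{y \in S} a_y \ip{y}{-}$ is stable.
\end{proof}

\subsection{Perturbation}

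\begin{lem} \label{lem:generic}
Suppose that $\cF(C)$ contains a stable function, and let $D \subset C$ be a dense subcone. Let $g$ be semistable but not stable. Then there are $h \in \cF(D)$ and a unit vector $v \in F(g)$ such that, for all small $\eta>0$, the function $g+\eta h$ is semistable with $F(g+\eta h) = \bR_{\geq 0}v$. The point $v$ is a sink of $C$.
\end{lem}

\begin{proof}
Fix a stable $f_0 \in \cF(D)$ and put $\ell = -f_0$. Choose finitely many generators of the model chamber, and call their images in the chambers of $X$ \emph{generators}. Each element of $\cF(C)$ takes finitely many values on generators. Call $h \in \cF(D)$ \emph{admissible} for $g$ if $h \leq 0$ on $Z(g)$. Testing on generators shows that for such an $h$ and small $\eta>0$, the function $g+\eta h$ is semistable with
\[
Z(g+\eta h) = Z(g) \cap \{h = 0\}.
\]
The total of several successive perturbations of this kind is again admissible for $g$. So we may shrink $F = F(g)$ in steps.

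Let $y \in D$ be such that $\ip{y}{-}$ is positive somewhere on $F$. Let $s$ be the largest number for which $h = f_0 + s\ip{y}{-}$ is admissible. Then $h$ vanishes at a generator $p \in Z(g)$ with $\ip{y}{p} > 0$. So the projection of $y$ to $Z(g+\eta h)$ is nonzero. By Lemma~\ref{lem:error}(1), the cone $F' = F \cap \{h=0\}$ is nonzero, and hence $s>0$. Two concave functions with sum zero are affine, so $\ell$ is affine on $F'$. After one step we may therefore assume that $\ell$ is affine on $F$.

Suppose that $F$ is not a ray. Since $\ell$ is affine and positive on $F \setminus 0$, the cone $F$ has no opposite points, and it contains a flat sector. Let $m$ be the supremum of $\ell$ on the unit vectors of $F$. There is a unit vector $y' \in F$ with $\ell(y')<m$. Perform the step above with $y$ within distance $\delta$ of $y'$.

We claim that $\dim F' < \dim F$ if $\delta$ is small. Otherwise a regular point $x$ of $F'$ is regular for $F$. Let $a \in E_x$ be the gradient of $\ip{y}{-}$ on $F$ at $x$, so that $|a-y'_x| \leq \delta$. The gradient of $\ell$ at $x$ is $sa$. As $\ell$ is affine, $\ell(p) = s\ip{a}{p_x}$ for all $p \in F$. Hence $m \leq s(1+\delta)$ and $\ell(y') \geq s(1-\delta)$, which is impossible for small $\delta$.

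After finitely many steps $F$ is a ray $\bR_{\geq 0}v$. By Lemma~\ref{lem:error}, $(g+\eta h)^v$ is then stable. Adding a small multiple of $f_0$ gives a function with sink $v$.
\end{proof}

We also need to pass in the other direction, from a sink to a stable function.

\begin{lem} \label{lem:sink_stable}
Let $u \notin L(C)$ be a sink of $f$, and let $D \subset C$ be a dense subcone. Then there is $h \in \cF(D)$ with the following property. If $\eta>0$ and $h' \in \cF(C)$ are such that $u$ is a sink of $f' = f+\eta h+h'$, then $f'+c\ip{u}{-}$ is stable for some $c \geq 0$.
\end{lem}

\begin{proof}
Let $f'$ be any function with sink $u$, and put $g = f'-f'(u)\ip{u}{-}$. By \eqref{eqn:tangent_bound}, $g(p) \leq (f')^u(p^u)$. So $g$ is semistable and $F(g)^u = 0$. Thus $F(g)$ has dimension $1$, and its unit vectors are pairwise opposite. Let $O(f')$ be the set of those other than $u$.

For $e$ opposite to $u$, the value $g(e)$ is the sum of $\ip{y}{u}+\ip{y}{e}$ over the terms $y$ of $f'$. Each summand is nonpositive by \ref{X1}. So $O(f')$ consists of the opposites $e \in C$ of $u$ for which every summand vanishes.

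If $O(f)$ is empty, take $h = 0$. If $O(f) = \{e\}$, then since $u \notin L(C)$ there is $y \in D$ with $\ip{y}{u}+\ip{y}{e}<0$, and we take $h = \ip{y}{-}$. If $O(f)$ contains distinct points $e,e'$, take $h = \ip{y}{-}+\ip{y'}{-}$ with $y,y' \in D$ close to $e,e'$. In all cases $O(f')$ is empty for $f'$ as in the statement, so $F(g) = \bR_{\geq 0}u$. By Lemma~\ref{lem:error}(2), $g-\delta\ip{u}{-}$ is stable for small $\delta>0$.
\end{proof}


\section{Construction of the centre} \label{sect:centre}

We now combine the two previous sections. The idea is to vary a function with sink $v$ until it stops being stable in the link of $v$. This produces an arc starting at $v$, and induction attaches a wall to each end of the arc. Proposition~\ref{prop:nested} forces these walls to cross, so the arc has length $\pi/2$.

\subsection{Rigidity of sinks}

We say that a wall is \emph{sticky} for $f = \sum_i \ip{y_i}{-}$ if $\sum_i \beta(y_i) < 0$ for each of its side functions $\beta$. By Proposition~\ref{prop:nested}, two distinct walls that are sticky for the same $f$ must cross.

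\begin{prop} \label{prop:rigidity}
Let $C$ be a right-angled cone that admits a stable function, and let $v$ be a sink of $C$. Then:
\begin{enumerate}
\item $v$ is a sink of every stable function; and
\item the restriction of $\ip{v}{-}$ to $C$ is a side function of a wall that is sticky for every stable function.
\end{enumerate}
\end{prop}

\begin{proof}
We argue by induction on $d = \dim C$. If $d=1$, then $C$ is a union of pairwise opposite rays. There are at least three of them, because a stable function exists. The identity of $C$ is a wall at $0$, and its side functions are the $\ip{e}{-}$ with $|e|=1$. Both claims follow.

Let $d \geq 2$, and fix a stable $f_0$. If $v$ is a sink of $f$, then for small $\eta>0$ the function $f_1 = f-f(v)\ip{v}{-}+\eta f_0$ is stable and has sink $v$. Most of the work lies in the following statement.

\begin{enumerate}[label=$(\ast)$]
\item \label{claim} Suppose that $g \in \cF(C)$ has $g(v)<0$, and that $g^v$ is semistable with $F(g^v)$ a ray. Then there is a sink $w$ of $C$ with $g(w) = 0$, such that $\ip{v}{y} = \beta_0(y^w)$ for all $y \in C$. Here $\beta_0$ is a side function of a wall of $C_w$ that is sticky for every stable function on $C_w$.
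\end{enumerate}

To prove it, let $u$ be the unit vector in $F(g^v)$. Put $c = -g(v)>0$ and $\tilde g = g+c\ip{v}{-}$. By \eqref{eqn:tangent_bound}, $\tilde g$ is semistable and $v \in F := F(\tilde g)$. Since $\tilde g^v = g^v$, Lemma~\ref{lem:error}(3) gives $F^v = \bR_{\geq 0}u$. In particular $\dim F = 2$.

\medskip
\noindent \textit{Step 1: Construction of $w$.}
\medskip

Consider geodesic arcs of unit vectors in $C$ that start at $v$ in the direction $u$. Call such an arc \emph{straight} if, for every $y \in C$, the function $\ip{y}{-}$ is linear on the sector spanned by the arc. A straight arc of positive length exists: choose $p \in F$ with $p^v = u$, and note that $v$ and $v+tp$ lie in a common face for small $t$.

The point at distance $\phi$ along a straight arc has inner product $\cos\phi\,\ip{v}{y}+\sin\phi\,\ip{u}{y^v}$ with each $y \in C$. So this point is determined by $\phi$. As $C$ is complete, there is a longest straight arc. Let $w$ be its endpoint and $\theta$ its length. We have $\theta<\pi$, since otherwise $f_0(v)+f_0(w) = 0$.

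Let $u' \in C_w$ be the direction of $v$, so that $v^w = \sin\theta\, u'$. Put $\beta(y) = \ip{u}{y^v}$ and $\beta'(y) = \ip{u'}{y^w}$. Straightness gives, for all $y \in C$,
\begin{equation} \label{eqn:straight}
\begin{split}
\ip{w}{y} &= \cos\theta\,\ip{v}{y}+\sin\theta\,\beta(y), \\
\ip{v}{y} &= \cos\theta\,\ip{w}{y}+\sin\theta\,\beta'(y).
\end{split}
\end{equation}
It also shows that $\tilde g$ vanishes on the arc, since $\tilde g(v) = \tilde g^v(u) = 0$. Hence $\tilde g^w(u') = 0$, and
\begin{equation} \label{eqn:drifts}
g^v(u) = 0, \qquad g^w(u') = -c\sin\theta<0.
\end{equation}

\medskip
\noindent \textit{Step 2: $\beta$ and $\beta'$ are side functions.}
\medskip

By Lemma~\ref{lem:error}, $(g^v)^u$ is stable. So $u$ is a sink of $g^v+\eta f_1^v$ for small $\eta>0$. The inductive hypothesis applies to $C_v$, on which $f_1^v$ is stable. With Lemma~\ref{lem:link_walls}, it shows that $\beta$ is a side function of a wall $\varpi$ of $C$.

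The cone $F^w$ has dimension $1$. It is a union of pairwise opposite rays, so it is closed, and it equals $F(\tilde g^w)$ by Lemma~\ref{lem:error}(3). Applying that lemma again at $u'$, we find that $(\tilde g^w)^{u'} = (g^w)^{u'}$ is stable. By \eqref{eqn:drifts}, $u'$ is a sink of $g^w$.

We claim that $u' \notin L(C_w)$. Suppose that $e \in C_w$ satisfies $\ip{e}{-} = -\ip{u'}{-}$ on $C_w$. Then $\tilde g^w(e) = 0$, so $e = p^w$ for some $p \in F$. Thus $C \cap \St(w)$ contains a short arc from $w$ in the direction $e$. Along it, each $\ip{y}{-}$ has initial derivative $\ip{y^w}{e} = -\beta'(y)$. It therefore prolongs the straight arc, a contradiction.

By Lemma~\ref{lem:sink_stable}, $C_w$ admits a stable function. By induction, $\beta_0 = \ip{u'}{-}$ is a side function of a wall of $C_w$ that is sticky for all stable functions. Hence $\beta'$ is a side function of a wall $\varpi'$ of $C$.

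\medskip
\noindent \textit{Step 3: The walls cross, and $\theta = \pi/2$.}
\medskip

We have $\varpi(v) = 0$ and $\varpi'(w) = 0$, while $\beta'(v) = \beta(w) = \sin\theta>0$. So $\varpi \neq \varpi'$. Suppose that they do not cross. The point $v$ lies in the closure of $H_\varpi$, and $w$ lies in the closure of $H_{\varpi'}$. So $\beta$ and $\beta'$ are the side functions of Proposition~\ref{prop:nested}. Summing $\beta+\kappa\beta' \geq 0$ over the terms of $g$ gives $g^v(u)+\kappa\, g^w(u') \geq 0$, contrary to \eqref{eqn:drifts}.

The walls therefore cross at some $x \in N$. Eliminating $\ip{w}{y}$ from \eqref{eqn:straight} gives
\[
\sin\theta\,\ip{v}{y} = \cos\theta\,\beta(y)+\beta'(y).
\]
For $y \in C \cap \St(x)$ the left side is $\sin\theta\,\ip{v_x}{y_x}$. Both sides are then continuous homogeneous functions of $y_x$, and both are invariant under translation by $x$. So the identity extends to $T_xC$. Evaluate it at the unit vector $e \in T_xC$ on the leg that defines $\beta'$, with all other components zero. We get $\sin\theta\,\ip{v_x}{e} = 1$, whence $\theta = \pi/2$.

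Now \eqref{eqn:straight} reads $\ip{w}{-} = \beta$ and $\ip{v}{-} = \beta'$. In particular $g(w) = g^v(u) = 0$.

\medskip
\noindent \textit{Step 4: $w$ is a sink of $C$.}
\medskip

Apply Lemma~\ref{lem:sink_stable} to the sink $u'$ of $g^w$ and the dense subcone $C^w$. Write the function it provides as $h^w$, with $h \in \cF(C)$. Choose $M>0$ with $h(w)+Mf_0(w)<0$, and put $f' = g+\eta(h+Mf_0)$. For small $\eta>0$, the point $u'$ is still a sink of $(f')^w$. As $v^w = u'$, there is $c' \geq 0$ for which $(f'+c'\ip{v}{-})^w$ is stable. The value of $f'+c'\ip{v}{-}$ at $w$ is negative, because $g(w) = \ip{v}{w} = 0$. This completes the proof of \ref{claim}.

\medskip
\noindent \textit{Proof of (1):}
\medskip

Suppose that $f$ is stable and $f^v$ is not. On the segment from $f_1$ to $f$, let $g_0$ be the first function for which $g_0^v$ is not stable. Then $g_0$ is stable and $g_0^v$ is semistable. Apply Lemma~\ref{lem:generic} to $g_0^v$ and $C^v \subset C_v$. It provides $h \in \cF(C)$ such that $g = g_0+\eta h$ satisfies the hypotheses of \ref{claim} for small $\eta>0$. But $g$ is stable for small $\eta$, while \ref{claim} gives $g(w) = 0$. This proves (1), for every sink of $C$.

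\medskip
\noindent \textit{Proof of (2):}
\medskip

Since $f_1(v)<0$, the open subset $\{\ip{v}{-}<0\}$ of $C$ is nonempty. It contains a $d$-ball lying in a face. As $d \geq 2$, it contains a point $y$ with $y^v \neq 0$. The function $f_1+t\ip{y}{-}$ is negative at $v$ for all $t \geq 0$, and its image in $\cF(C_v)$ is not stable for large $t$. Take the first $t$ at which this image is not stable, and perturb by Lemma~\ref{lem:generic} as before. We obtain a function to which \ref{claim} applies.

So $\ip{v}{-}$ is a side function of a wall pulled back from $C_w$, for some sink $w$. If $f$ is stable, then so is $f^w$, by (1) applied to $w$. Hence this wall is sticky for $f$.
\end{proof}

\subsection{The set of sinks}

\begin{prop} \label{prop:sinks}
Let $C$ be a right-angled cone of dimension $d$ that admits a stable function and contains no $d$-flat. Let $V$ be its set of sinks. Then distinct points of $V$ are orthogonal or opposite. The set $V_1$ of points of $V$ with no opposite in $V$ satisfies $1 \leq |V_1| \leq d$.
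\end{prop}

\begin{proof}
For $v \in V$, let $\varpi_v$ be the wall given by Proposition~\ref{prop:rigidity}. Then $|\varpi_v(y)| = |\ip{v}{y}|$ on $C$, and in particular $|\varpi_v(v)| = 1$. If $\varpi_v = \varpi_w$, then $\ip{v}{w} = \pm 1$. Otherwise the two walls cross at some $x$, since they are sticky for the same function. The unit vector $w_x$ has a component of norm $1$ in the factor of $\varpi_w$, so its other components vanish. Thus $\ip{v}{w} = 0$.

Let $v_1,\ldots,v_k \in V$ be pairwise orthogonal, and let $C_j$ be the closed convex cone generated by $v_1,\ldots,v_j$. The zero set of a wall is closed and convex, so $\ip{v_{j+1}}{-}$ vanishes on $C_j$. By Lemma~\ref{lem:regular}(2), a regular point of $C_j$ cannot be regular for $C_{j+1}$. Hence $\dim C_{j+1}>\dim C_j$, and $k \leq d$.

It remains to show that $V_1 \neq \emptyset$. First, no nonzero $p \in C$ is orthogonal to all of $V$. To see this, let $f_0$ be stable, and let $t$ be the first value for which $g = f_0+t\ip{p}{-}$ is not stable. By Lemma~\ref{lem:generic}, $g$ vanishes at some $v \in V$. Since $f_0(v)<0$, we have $\ip{p}{v}>0$.

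Now suppose that $V_1 = \emptyset$. Let $\varpi_1,\ldots,\varpi_k$ be the distinct walls among the $\varpi_v$. Each $\varpi_i$ belongs to two opposite sinks $v_i,v_i'$, and
\[
|\varpi_i(y)| = -\min(\ip{v_i}{y},\ip{v_i'}{y}).
\]
Given $y \in N$, choose $a \in \{v_i,v_i'\}$ attaining this minimum, and replace $y$ by $y+|\varpi_i(y)|\,a$. The new point lies in $N$ by Lemma~\ref{lem:interior}. It is orthogonal to $a$, so $\varpi_i$ vanishes on it. For $j \neq i$, the point $a$ is orthogonal to $v_j$ and $v_j'$, so $|\varpi_j|$ has not increased, by \ref{X1}.

Doing this for $i = 1,\ldots,k$ yields a point of $N$ orthogonal to all of $V$. That point is $0$. So $C = T_0C$ contains a $d$-flat, a contradiction.
\end{proof}

\subsection{Main theorem on the existence of centres}

\begin{thm} \label{thm:centre}
Let $\Sigma$ be a right-angled closed convex subset of a spherical building that is not completely reducible. Then the isometry group of $\Sigma$ fixes a point of $\Sigma$.
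\end{thm}

\begin{proof}
Isometries of $\Sigma$ extend to its cone $C$ and preserve the decomposition \eqref{eqn:splitting}. The factor $C'$ is nonzero and not completely reducible, since otherwise $\Sigma$ would be. It is right-angled by Lemma~\ref{lem:link_walls}. We may therefore replace $C$ by $C'$ and assume that $L(C) = 0$.

If some nonzero $c \in C$ has $\ip{c}{-} \geq 0$ on $C$, then $\Sigma$ has radius at most $\pi/2$, and \cite[Prop.~1.4]{BL} applies. Otherwise $C$ admits a stable function by Proposition~\ref{prop:stable_exists}, and it contains no $d$-flat by Lemma~\ref{lem:flat_cr}. Sinks are defined by the metric of $C$ alone. So the finite nonempty set $V_1$ of Proposition~\ref{prop:sinks} is invariant under all isometries, and so is the unique minimizer $b \in C$ of
\[
p \mapsto \sum_{v \in V_1} \dist(p,v)^2.
\]
The points of $V_1$ are pairwise orthogonal, so this function has derivative $-2$ at $0$ in the direction of any one of them. Hence $b \neq 0$, and $b/|b|$ is the required point.
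\end{proof}

\begin{cor} \label{cor:radius}
Let $\Sigma \subset \Delta$ be as in Theorem~\ref{thm:centre}. Assume that $\dim \Sigma = \dim \Delta$, that $\Sigma$ is not a spherical suspension, and that the Weyl group of $\Delta$ does not contain $-1$. Then $\Sigma$ lies in a closed ball of radius $\pi/2$ about one of its points.
\end{cor}

\begin{proof}
If not, then the cone $C$ admits a stable function, by Proposition~\ref{prop:stable_exists}.

We claim that any right-angled $d$-dimensional cone with a stable function contains a Euclidean $d$-ball on which $d$ side functions form orthonormal coordinates. This is vacuous for $d=0$. For $d>0$ there is a sink $v$, by Lemma~\ref{lem:generic}. By induction $C_v$ contains such a $(d-1)$-ball, and it lies in $C^v$ by Lemma~\ref{lem:regular}(4). Lift a small multiple of a simplex in this ball to $C \cap \St(v)$, and take the cone generated by the lift and $v$. The side function $\ip{v}{-}$ supplies the last coordinate. This proves the claim. After shrinking, the ball lies in a chamber of $X$, and none of the $d$ coordinates vanishes on it.

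Now let $\varpi$ be any wall of $C$. By Lemma~\ref{lem:tangent}(1), $H_\varpi$ contains a Euclidean $(d-1)$-ball. Choose a point $x$ of this ball whose carrier has maximal dimension. The carrier contains a neighbourhood of $x$ in the ball. It is not a chamber, because $T_xC$ has a thick factor. So it is a panel. In an apartment containing this panel, $|\varpi|$ is the distance to the reflecting hyperplane spanned by the panel.

Every chamber lies in such an apartment. So the $d$ coordinates above are, up to sign, the distances to $d$ mutually orthogonal reflecting hyperplanes. The product of the corresponding reflections is $-1$, a contradiction.
\end{proof}


\end{document}
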